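\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathsf H}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Bifurcations for Hamiltonian systems with $C^1$ Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Lu proved bifurcation criteria, and alternatives of Rabinowitz's and of
Fadell--Rabinowitz's type, for Hamiltonian boundary value problems with $C^2$
Hamiltonians. We prove them for $C^1$ Hamiltonians, for which the
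Lyapunov--Schmidt reduction is not available. The Rabinowitz alternative holds
if the vector field can be linearized at the bifurcation point and the
Hamiltonian has second order Taylor expansions along the known branch. For even
Hamiltonians the Fadell--Rabinowitz alternative needs only the Taylor
expansions, and allows any jump of the index and degenerate solutions on both
sides. With Taylor expansions alone the Rabinowitz alternative is false, even in
$C^{1,\gamma}$ for all $\gamma<1$, although it is true in $C^{1,1}$. We
determine exactly which jumps of the index still force bifurcation when only
Taylor expansions are assumed.

\smallskip\noindent
{\it 2020 Mathematics Subject Classification.} 37J20, 34C23, 58E07.\\
{\it Key words.} Bifurcation; Hamiltonian system; Maslov-type index; Galerkin
approximation; cup product.
\end{abstract}

\section{Introduction and main results}

We study the boundary value problem
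\begin{equation}\label{e:bvp}
\dot u(t)=J\nabla_zH(\lambda,t,u(t))\quad(0\le t\le\tau),\qquad
(u(0),u(\tau))\in{\bf N}
\end{equation}
near a known family of solutions $u_\lambda$. The main results of Lu
\cite[Theorems 1.4, 1.7, 1.14]{Lu} describe bifurcation from this family in
terms of the Maslov-type index. They assume that the Hessian $\nabla^2_zH$
exists and is continuous in all variables. Yet the equation contains only first
derivatives of $H$, and the indices involve second derivatives only along the
$u_\lambda$. This raises two questions.
\begin{itemize}
\item Do these theorems remain true when $H$ is only $C^1$ in $z$?
\item How much differentiability along the branch does each of them need?
\end{itemize}

The alternatives go back to Rabinowitz \cite{Ra} and Fadell and Rabinowitz
\cite{FR1,FR2}. For smooth symmetric problems, bounds in terms of the jump of
the index were developed in \cite{FZ,BC,Ba}. The spectral flow criteria
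\cite{FPR,PW} concern $C^2$ functionals, and recent applications of Lu's theory
such as \cite{Lu3} keep his $C^2$ hypothesis. Potential operators of lower
smoothness were studied in \cite{MT,Li,IS}; see also \cite{CW} and the account
in the introduction of \cite{Lu2}. The closest result known to us is that of
Ioffe and Schwartzman \cite{IS}. It covers Lipschitz potential operators, and
continuous functions for which a minimum turns into a maximum. The action
functional of \eqref{e:bvp} is strongly indefinite, and in this paper its
gradient is merely continuous. We know of no earlier version of either
alternative in this situation.

\medskip\noindent\textsf{Notation and conventions.}
$J(x,y)=(-y,x)$ on $\R^n\times\R^n$, and $\omega_0$ is the standard symplectic
form. ${\bf N}$ is a Lagrangian subspace of
$(\R^{2n}\times\R^{2n},(-\omega_0)\oplus\omega_0)$. This includes the condition
$u(\tau)=Mu(0)$ with $M$ symplectic, paths joining two Lagrangian subspaces, and
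halves of brake orbits. The letter $B$ denotes a continuous path of symmetric
matrices on $[0,\tau]$. Let $\nu(B)$ be the dimension of the space of solutions
of $\dot v=JB(t)v$, $(v(0),v(\tau))\in{\bf N}$. The Maslov-type index
$i(B)\in\Z$ is determined, up to an irrelevant additive constant, by
\begin{equation}\label{e:cross}
i(B')-i(B)=\sum_{0\le s<1}\nu\big((1-s)B+sB'\big)
\qquad\text{if }B'(t)>B(t)\text{ for all }t.
\end{equation}
If ${\bf N}$ is the graph of $M$, these are the numbers $\nu_{\tau,M}$ and
$i_{\tau,M}$ used by Lu; see \cite[Theorem 4.1]{Do} and \cite[Appendix A]{Lu}.
All $o$-terms are uniform in $t$.

\subsection{Bifurcations for non-autonomous systems}

The following is assumed throughout.

\begin{assumption}\label{ass}
$\Lambda$ is a topological space, and $H$ and $\nabla_zH$ are continuous on
$\Lambda\times[0,\tau]\times\R^{2n}$. Each $u_\lambda$ solves \eqref{e:bvp}, and
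$(\lambda,t)\mapsto u_\lambda(t)$ is continuous.
\end{assumption}

Put
\[
\bar H_\lambda(t,z)=H(\lambda,t,u_\lambda(t)+z)-H(\lambda,t,u_\lambda(t))
-(\nabla_zH(\lambda,t,u_\lambda(t)),z).
\]
The \emph{action} of a solution $u_\lambda+v$ is
$\int_0^\tau[\frac12(-J\dot v,v)-\bar H_\lambda(t,v)]\,dt$. Up to sign it is the
action used in \cite{Lu}, normalized to vanish at $u_\lambda$. So a solution
with nonzero action differs from $u_\lambda$.

We call $\mu$ a \emph{bifurcation value} if every neighborhood of $(\mu,u_\mu)$
in $\Lambda\times C^1$ contains a solution $(\lambda,u)$ with $u\ne u_\lambda$.
We call $u_\mu$ \emph{isolated} if it is $C^1$-isolated among the solutions with
$\lambda=\mu$. The words ``for $\lambda$ near $\mu$ there are \emph{small}
solutions'' mean that, given a $C^1$-neighborhood $\mathcal W$ of $u_\mu$, the
solutions exist in $\mathcal W$ for $\lambda$ in some neighborhood of $\mu$.

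We use the following conditions, each of which determines $B_\lambda$ or $B_\mu$.
\begin{itemize}
\item[(P$_\lambda$)] $\bar H_\lambda(t,z)=\frac12(B_\lambda(t)z,z)+o(|z|^2)$ as $z\to0$.
\item[(D$_\lambda$)] $\nabla_z\bar H_\lambda(t,z)=B_\lambda(t)z+o(|z|)$ as $z\to0$.
\item[(P$^*_\mu$)] $\bar H_\lambda(t,z)=\frac12(B_\mu(t)z,z)+o(|z|^2)$ as $(\lambda,z)\to(\mu,0)$.
\item[(D$^*_\mu$)] $\nabla_z\bar H_\lambda(t,z)=B_\mu(t)z+o(|z|)$ as $(\lambda,z)\to(\mu,0)$.
\end{itemize}
We write (P) if (P$_\lambda$) holds for every $\lambda$. Each condition D
implies the corresponding condition P. Conditions (P) and (P$^*_\mu$) together
imply that $B_\lambda\to B_\mu$ uniformly as $\lambda\to\mu$. Lu's hypothesis
implies all these conditions. They also hold for
$H=\frac\lambda2|z|^2+|z|^2|z_1|^{3/2}$ and $u_\lambda=0$, although this
gradient is not Lipschitz in any neighborhood of $0$. Under (P$_\lambda$) we put
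\[
i_\lambda=i(B_\lambda),\qquad \nu_\lambda=\nu(B_\lambda),\qquad
I_\lambda=[i_\lambda,i_\lambda+\nu_\lambda].
\]

Call a pair $\lambda^+,\lambda^-\in\Lambda$ \emph{separated} if
\begin{itemize}
\item (P$_{\lambda^+}$) holds and $\nu_{\lambda^+}=0$;
\item either (D$_{\lambda^-}$) holds and $\nu_{\lambda^-}=0$, or
$\nabla_z^2\bar H_{\lambda^-}$ exists and is continuous near $[0,\tau]\times\{0\}$;
\item $i_{\lambda^+}\notin I_{\lambda^-}$.
\end{itemize}

\begin{theorem}\label{th:A}
\begin{enumerate}
\item[\rm(I)] {\rm(\textsf{Necessary condition})} If $\mu$ is a bifurcation value
and {\rm(D$^*_\mu$)} holds, then $\nu_\mu>0$.
\item[\rm(II)] {\rm(\textsf{Sufficient condition})} If every neighborhood of $\mu$
contains a separated pair, then $\mu$ is a bifurcation value.
\item[\rm(III)] {\rm(\textsf{Existence})} If $\Lambda$ is connected and contains a
separated pair, then it contains a bifurcation value.
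\end{enumerate}
\end{theorem}

In (II) and (III) nothing beyond Assumption~\ref{ass} is required at the other
parameter values. Applying the theorem to convergent sequences and to paths in
$\Lambda$ gives \cite[Theorem 1.4]{Lu}. Our main result is the following.

\begin{theorem}[\textsf{Alternative of Rabinowitz's type}]\label{th:R}
Assume {\rm(P)} and {\rm(D$^*_\mu$)}. Let $\nu_\mu>0$, let $u_\mu$ be isolated,
and put
\[
\Lambda_-=\{\lambda:\nu_\lambda=0,\ i_\lambda=i_\mu\},\qquad
\Lambda_+=\{\lambda:\nu_\lambda=0,\ i_\lambda=i_\mu+\nu_\mu\}.
\]
Then there is $(n_-,n_+)\in\{(2,0),(1,1),(0,2)\}$ such that
\begin{itemize}
\item for $\lambda\in\Lambda_-$ near $\mu$ there are at least $n_-$ small
solutions of positive action;
\item for $\lambda\in\Lambda_+$ near $\mu$ there are at least $n_+$ small
solutions of negative action.
\end{itemize}
If $n_\pm=2$, $\nu_\mu>1$, and there are only finitely many small solutions at
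$\lambda\in\Lambda_\pm$, the two can be chosen with different actions.
\end{theorem}

Let $\Lambda$ be an interval. We call an interior point $\mu$ a
\emph{crossing of type $(m_1,m_2)$}, where $0\le m_1\le m_2\le\nu_\mu$, if
$\nu_\mu>0$, $\nu_\lambda=0$ for $\lambda\ne\mu$ near $\mu$, and
$i_\lambda-i_\mu$ equals $m_1$ on one side of $\mu$ and $m_2$ on the other. The
index hypothesis of \cite[Theorem 1.7]{Lu} is that $\mu$ has type $(0,\nu_\mu)$.
Alternative (i) of that theorem says that $u_\mu$ is not isolated. The case
$(n_-,n_+)=(1,1)$ gives its alternative (ii), and the other two cases give its
alternative (iii).

Without differentiability of the vector field, one solution remains.

\begin{theorem}[\textsf{One-sided bifurcation}]\label{th:P}
Assume {\rm(P)} and {\rm(P$^*_\mu$)}. Let $\mu$ be a crossing of type
$(m_1,m_2)$ with
\begin{equation}\label{e:type}
m_1<m_2,\qquad\text{and}\qquad m_1=0\ \text{ or }\ m_2=\nu_\mu .
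\end{equation}
If $u_\mu$ is isolated, then for all $\lambda$ near $\mu$ on one side of $\mu$
there is a small solution of nonzero action. In every case $\mu$ is a
bifurcation value.
\end{theorem}

\subsection{Bifurcations for even and for autonomous systems}

For even Hamiltonians one-sided quadratic bounds are enough.

\begin{theorem}[\textsf{Alternative of Fadell--Rabinowitz's type}]\label{th:FR}
Let every $\bar H_\lambda(t,\cdot)$ be even and let $u_\mu$ be isolated. There is
$\kappa\in\Z\cup\{\pm\infty\}$ such that the following holds for all $\lambda$
near $\mu$ and all $B$.
\begin{enumerate}
\item[\rm(i)] If $\bar H_\lambda\ge\frac12(Bz,z)+o(|z|^2)$, there are at least
$i(B)-\kappa$ pairs $u_\lambda\pm v$ of small solutions of negative action.
\item[\rm(ii)] If $\bar H_\lambda\le\frac12(Bz,z)+o(|z|^2)$, there are at least
$\kappa-i(B)-\nu(B)$ pairs of small solutions of positive action.
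\end{enumerate}
In particular, under {\rm(P)} we have $\kappa\in I_\mu$, and there are at least
${\rm dist}(\kappa,I_\lambda)$ pairs at $\lambda$.
\end{theorem}

Thus the two sides of a crossing of type $(m_1,m_2)$ together carry at least
$m_2-m_1$ pairs. For type $(0,\nu_\mu)$ this is alternative (iv) of
\cite[Theorem 1.7]{Lu}.

\begin{theorem}[\textsf{Autonomous systems}]\label{th:S1}
Let ${\bf N}$ be the graph of an orthogonal symplectic matrix $M$. Let $H$ be
independent of $t$ and $M$-invariant, and let the $u_\lambda$ be constant. Assume
{\rm(P)}, {\rm(P$^*_\mu$)} and ${\rm Ker}(M-I)\cap{\rm Ker}B_\mu=\{0\}$. Suppose
that $u_\mu$ is isolated and that the $u_\lambda$ are the only constant solutions
near $(\mu,u_\mu)$. Then there is an integer $\kappa\in I_\mu$ such that, for
$\lambda$ near $\mu$, there are at least $\frac12{\rm dist}(\kappa,I_\lambda)$
small nonconstant solutions, no two of which are time translates of each other.
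\end{theorem}

Here solutions are extended to $\R$ by $u(t+\tau)=Mu(t)$. Under (D$^*_\mu$) the
hypothesis on constant solutions follows from the one on the kernels. So the
first part of \cite[Theorem 1.14]{Lu} extends to $C^1$ Hamiltonians, to any jump
of the index, and to matrices $M$ of infinite order.

\subsection{Optimality}

Since the indices are defined under (P), one would like all of the above to hold
under (P) and (P$^*_\mu$). This is false.

\begin{theorem}\label{th:ex}
There are periodic problems, with $\Lambda$ an interval, $u_\lambda=0$ and
$\mu=0$, of each of the following kinds.
\begin{enumerate}
\item[\rm(a)] Each $H(\lambda,\cdot,\cdot)$ is $C^\infty$ and depends continuously
on $\lambda$ in $C^{1,\gamma}_{\rm loc}$ for every $\gamma<1$. Condition
{\rm(P$^*_0$)} holds, $\nu_0=1$, and $0$ is a crossing of type $(0,1)$. There is
no nonzero solution for $\lambda\le0$, and exactly one for $\lambda>0$.
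\item[\rm(b)] Conditions {\rm(P)} and {\rm(P$^*_0$)} hold, $0$ is a crossing with
any prescribed $\nu_0$ and any prescribed type violating \eqref{e:type}, and there
is no bifurcation value.
\item[\rm(c)] $\Lambda=[0,1]$, {\rm(D$_0$)} holds, $H(1,\cdot,\cdot)$ is
quadratic, $\nu_1=0$ and $i_1\notin I_0$, and there is no bifurcation value.
\end{enumerate}
\end{theorem}

By (a), condition (D$^*_\mu$) in Theorem~\ref{th:R} cannot be weakened to
(P$^*_\mu$), and the number of solutions in Theorem~\ref{th:P} is optimal. By
(b), condition \eqref{e:type} lists exactly the types that force bifurcation
under (P) and (P$^*_\mu$). By (b) and (c), in the first option for $\lambda^-$ in
Theorem~\ref{th:A} one can neither replace D by P nor drop $\nu_{\lambda^-}=0$.

\begin{remark}
The range $\gamma<1$ in (a) is sharp. Suppose that (P$^*_\mu$) holds and that
$\bar H_\lambda+C|z|^2$ is convex in $z$ for $(\lambda,z)$ near $(\mu,0)$, as it
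is when $\nabla_zH$ is uniformly Lipschitz. Then
$R=\bar H_\lambda-\frac12(B_\mu z,z)$ satisfies
$h(\nabla R(z),e)\le R(z+he)-R(z)+C'h^2$ for unit vectors $e$. Where
$|R|\le\eps|z|^2$ with $\eps\le1$, the choice $h=\sqrt\eps|z|$ gives
$|\nabla R|\le(5+C')\sqrt\eps|z|$. So (D$^*_\mu$) holds.
\end{remark}

\subsection{Methods}

We work in Galerkin spaces, with estimates independent of the dimension, and in
flow-invariant neighborhoods of the kind introduced by Gromoll and Meyer
\cite{GM}. Critical groups built from Galerkin approximations are used by Szulkin
\cite{Sz} and Kryszewski and Szulkin \cite{KS}, and Theorem~\ref{th:A} follows
their approach. The number $\kappa$ is a variant of the cohomological indices of
\cite{FR1,FR2,FZ}. Ortega and Ure\~na \cite{OU} use cup products for $C^1$
perturbations of a nondegenerate critical manifold, but no such manifold is given
here.

The main point in Theorem~\ref{th:R} is the second solution. Although we cannot
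reduce to the kernel of the linearization, we can choose all deformations tangent
to a complement of this kernel. Removing the complement creates the cohomology of
$S^{\nu_\mu-1}$, and a cup product gives two solutions. Example (a) merges these
two solutions by a change of $H$ of size $o(|z|^2)$, in the spirit of Takens
\cite{Ta}. We do not treat bifurcation from a nonconstant orbit of an autonomous
system, which is also studied in \cite{Lu}.

\subsection{Organization of the article}

Section~\ref{s:pre} sets up the local Morse theory. Section~\ref{s:R} proves
Theorems~\ref{th:A}--\ref{th:P}, Section~\ref{s:FR} treats the symmetric cases,
and Section~\ref{s:ex} contains the examples. Appendix~\ref{s:app} relates the
index to Galerkin approximations.

\section{Preliminaries}\label{s:pre}

\subsection{The variational setting}

The operator $A=-J\,d/dt$, defined on the $W^{1,2}$ functions with
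$(v(0),v(\tau))\in{\bf N}$, is self-adjoint in $L^2$ and has compact resolvent.
Let $(e_j)$ be an orthonormal basis of $L^2$ with $Ae_j=\theta_je_j$. Let $E$ be
the Hilbert space of all $v=\sum v_je_j$ with
$\|v\|^2=\sum(1+|\theta_j|)v_j^2<\infty$. It embeds compactly in $L^2$.

It also embeds continuously in $L^4$. Indeed, $e_j(t)=e^{\theta_jtJ}e_j(0)$ has
constant modulus, so $(v_j)\mapsto v$ is bounded from $\ell^1$ to $L^\infty$,
and from $\ell^{4/3}$ to $L^4$ by the Riesz--Thorin theorem. The spectrum is
$2\pi/\tau$-periodic with multiplicities at most $2n$. So
$\sum(1+|\theta_j|)^{-2}<\infty$, and H\"older's inequality gives
$\|(v_j)\|_{\ell^{4/3}}\le C\|v\|$.

Let $E_k$ be the span of the $e_j$ with $|\theta_j|\le k$, let $P_k$ be the
orthogonal projection onto $E_k$, and let $d_k=\#\{j:-k\le\theta_j<0\}$. Define
$Se_j=-e_j$ if $\theta_j<0$ and $Se_j=e_j$ otherwise. We write $\B_r$ for the
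open ball of radius $r$ in $E$. For a subspace $V$, we write ${\bf D}_r(V)$ for
the pair $(V\cap\bar\B_r,V\cap\partial\B_r)$. Put
\[
q_B(v)=\sum\theta_jv_j^2-\int_0^\tau(Bv,v)\,dt=\langle L_Bv,v\rangle ,
\]
with $L_B$ self-adjoint on $E$. Then $L_B-S$ is compact and
$\|L_B-L_{B'}\|\le\|B-B'\|_\infty$. For $B=B_\lambda$ we write $q_\lambda$ and
$L_\lambda$. The following known description of the index (compare \cite{FQ}) is
proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:index}
The index can be normalized so that the following holds. For each $B$ there is
$c=c(B)>0$ such that, for large $k$, there is an orthogonal $P_kL_B$-invariant
splitting $E_k=E_k^-(B)\oplus E_k^0(B)\oplus E_k^+(B)$ into spectral subspaces
with
\[
\dim E_k^-(B)=d_k+i(B),\qquad \dim E_k^0(B)=\nu(B),\qquad
\pm q_B\ge c\|\cdot\|^2\ \text{ on }E_k^\pm(B).
\]
The formula in \eqref{e:cross} holds whenever $\int((B'-B)v,v)\,dt$ is positive
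definite on each ${\rm Ker}L_{(1-s)B+sB'}$, $0\le s\le1$.
\end{lemma}

We multiply $\bar H_\lambda$ by a smooth compactly supported function of $|z|$
that equals $1$ near $0$. This changes neither the hypotheses nor the small
solutions. Define
\[
\Phi_\lambda(v)=\tfrac12\sum\theta_jv_j^2-\int_0^\tau\bar H_\lambda(t,v)\,dt,
\qquad f_{\lambda,k}=\Phi_\lambda|_{E_k}.
\]

\begin{lemma}\label{l:phi}
\begin{enumerate}
\item[\rm(a)] $\Phi_\lambda$ is $C^1$, and Lipschitz on bounded sets. As
$\lambda\to\mu$, both $\Phi_\lambda-\Phi_\mu$ and its gradient tend to $0$
uniformly on $E$.
\item[\rm(b)] The critical points of $\Phi_\lambda$ are the solutions of
$Av=\nabla_z\bar H_\lambda(t,v)$. For them, convergence $(\lambda,v)\to(\mu,0)$
in $\Lambda\times E$ and in $\Lambda\times C^1$ are equivalent.
\item[\rm(c)] The critical points in a closed bounded set $C\subset E$ form a
compact set. If there are none, there is $\delta>0$ such that
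$\|\nabla\Phi_\lambda\|\ge\delta$ on $C$, and
$\|\nabla f_{\lambda,k}\|\ge\delta$ on $C\cap E_k$ for large $k$.
\item[\rm(d)] If $\bar H_\lambda\ge\frac12(Bz,z)+o(|z|^2)$, then
$\Phi_\lambda\le\frac12q_B+o(\|v\|^2)$; the same holds with both inequalities
reversed. As $(\lambda,v)\to(\mu,0)$, condition {\rm(P$^*_\mu$)} gives
$\Phi_\lambda(v)=\frac12q_\mu(v)+o(\|v\|^2)$, and {\rm(D$^*_\mu$)} gives
$\nabla\Phi_\lambda(v)=L_\mu v+o(\|v\|)$. If $\nabla^2_z\bar H_\lambda$ is
continuous, the Hessian of $f_{\lambda,k}$ at $v$ tends to $q_\lambda|_{E_k}$ as
$v\to0$, uniformly in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\bar H_\lambda$ and $\nabla_z\bar H_\lambda$ are bounded
and depend continuously on $\lambda$ in the supremum norm. In (b), the equation
bounds $\dot v$ uniformly. So $v\to0$ in $L^2$ implies $v\to0$ uniformly, and
then $\dot v\to0$ uniformly. Conversely $\|v\|\le C\|v\|_{C^1}$ on the domain of
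$A$.

For (c), note that $\nabla\Phi_\lambda-S$ maps bounded sets to relatively compact
sets and that $S$ commutes with $P_k$. Hence a bounded sequence with
$\nabla\Phi_\lambda(v_j)\to0$ has a subsequence converging to a critical point.
The same is true if $v_j\in E_{k_j}$, $k_j\to\infty$ and
$P_{k_j}\nabla\Phi_\lambda(v_j)\to0$.

For (d), let $\eta>0$. The remainders in the expansions of $\bar H_\lambda$, of
its gradient and of its Hessian are bounded for all $z$ by
$(\eta+C_\eta|z|^2)|z|^p$, with $p=2,1,0$ respectively. In the starred cases this
holds for all $\lambda$ in a neighborhood of $\mu$. Now use H\"older's inequality
and $E\subset L^4$.
\end{proof}

\subsection{Invariant neighborhoods}\label{s:U}

For the rest of this section let $u_\mu$ be isolated. Choose $r>0$, as small as
we wish, such that $0$ is the only critical point of $\Phi_\mu$ in $\bar\B_{4r}$.
We write $\HH^*$ for singular cohomology with coefficients in $\Z_2$. We allow
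either of the following additional structures.
\begin{itemize}
\item[(G)] The group $G=\Z_2$ or $S^1$ acts orthogonally on $E$ and preserves all
$E_k$ and all $\Phi_\lambda$. Then all sets and cut-off functions are taken
invariant, and all vector fields equivariant. In this case $\HH^*$ means Borel
cohomology, with rational coefficients if $G=S^1$.
\item[(Z)] Subspaces $Z_k\subset E_k$ are given with the following property for
$\lambda$ near $\mu$. At each point of $Z_k\cap\bar\B_{4r}$, the projection of
$\nabla f_{\lambda,k}$ to $Z_k$ has norm at least
$\frac12\|\nabla f_{\lambda,k}\|$. Then all vector fields are taken tangent to
$Z_k$, so their flows preserve $Z_k$ and its complement.
\end{itemize}
Write $Xf=\langle\nabla f,X\rangle$. For $f=f_{\lambda,k}$ and a compact set
$C\subset E_k\cap\bar\B_{4r}$ we have:
\begin{equation}\label{e:pg}
\begin{array}{l}
\text{if $\|\nabla f\|\ge4\delta>0$ on $C$, there is a smooth field $X$ on $E_k$}\\
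\text{with $\|X\|\le1$ and $Xf\ge0$ everywhere, and $Xf\ge\delta$ on $C$.}
\end{array}
\end{equation}
Indeed, near each point of $C$ a constant field works, and we glue these fields
by cut-off functions. In case (Z) we use a vector of $Z_k$ at points of $Z_k$,
and neighborhoods disjoint from $Z_k$ at other points. In case (G) we average.

By Lemma~\ref{l:phi}(c) there is $\delta>0$ such that
$\|\nabla f_{\mu,k}\|\ge4\delta$ on $\{r/4\le\|v\|\le4r\}$ for large $k$.
Multiply the field given by \eqref{e:pg} by a smooth function with values in
$[0,1]$ that is supported in the first of the sets
\[
\{r/4<\|v\|<4r,\ |f_{\mu,k}|<\delta r/2\},\qquad
\{r/2\le\|v\|\le3r,\ |f_{\mu,k}|\le\delta r/4\}
\]
and equals $1$ on the second. Call the result $Y_k$. Since
$Y_kf_{\mu,k}\ge\delta\|Y_k\|$, each orbit of $Y_k$ has length at most $r$. Let
$U_k$ be the union of the orbits that meet $\B_{2r}$. It is open in $E_k$, and
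\[
E_k\cap\B_{2r}\subset U_k\subset\B_{3r}.
\]
Every smooth field that equals $Y_k$ outside $\bar\B_r$ is complete. Its flow
preserves the complement of $U_k$, and hence preserves $U_k$.

Fix any $0<\eps\le\delta r/16$. Let $K_\lambda$ be the set of critical points of
$\Phi_\lambda$ in $\bar\B_{4r}$. From now on ``critical value'' refers to this
set. By Lemma~\ref{l:phi}(a)--(c), $K_\lambda$ shrinks to $\{0\}$ in $E$ and in
$C^1$ as $\lambda\to\mu$, so its points give small solutions. Choose a
neighborhood $\Lambda_0$ of $\mu$ on which
\[
|\Phi_\lambda-\Phi_\mu|<\eps/4,\qquad
\|\nabla\Phi_\lambda-\nabla\Phi_\mu\|<\delta/2,\qquad
K_\lambda\subset\B_{r/4}\cap\{|\Phi_\lambda|<\eps/2\}.
\]
For $\lambda\in\Lambda_0$ we write $f=f_{\lambda,k}$ and
$f^a=f^a_\lambda=\{v\in U_k:f(v)<a\}$. Then
\begin{equation}\label{e:Y}
Y_kf\ge0\ \text{ everywhere},\qquad
Y_kf\ge\delta/2\ \text{ on }\{r/2\le\|v\|\le3r,\ |f|\le3\eps\}.
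\end{equation}
Below, the meaning of ``large $k$'' may depend on $\lambda$ and on the levels
considered.

\subsection{Cohomology of the sublevel sets}

\begin{lemma}\label{l:LS}
Let $\lambda\in\Lambda_0$, and let $a<b$ be noncritical values in
$[-2\eps,2\eps]$. Suppose that $(a,b)$ contains exactly $\ell<\infty$ critical
values. Let $O\subset E$ be an open set containing the points of $K_\lambda$ with
these values. Then, for large $k$, every $\xi\in\HH^*(U_k)$ that vanishes on
$O\cap U_k$ satisfies
\[
\xi^\ell\smile\HH^*(f^b,f^a)=0 .
\]
In particular $\HH^*(f^b,f^a)=0$ if $\ell=0$. In case {\rm(Z)} the lemma also
holds with $Z_k$ removed from all sets.
\end{lemma}

\begin{proof}
Fix $s\in[a,b]$, and let $K$ be the compact, possibly empty, set of points of
$K_\lambda$ with value $s$. Choose $\rho>0$ such that the $2\rho$-neighborhood
$O_s$ of $K$ lies in $O$. For small $\eta_0\le\eps$ the set
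\[
C=\{v\in\bar\B_{3r}:|\Phi_\lambda(v)-s|\le\eta_0,\ {\rm dist}(v,K)\ge\rho\}
\]
contains no critical point. Apply Lemma~\ref{l:phi}(c) and \eqref{e:pg} to $C$,
and glue the resulting field to $Y_k$ in $\{r/2\le\|v\|\le r\}$. By \eqref{e:Y}
we obtain a field $X$, equal to $Y_k$ outside $\bar\B_r$, with $\|X\|\le1$,
$Xf\ge0$, and $Xf\ge\delta'$ on $C\cap E_k$. Here $\delta'>0$ does not depend on
$k$.

Let $0<\eta<\min(\eta_0,\delta'\rho/2)$ and follow the flow of $-X$ for time
$\rho$ from a point of $f^{s+\eta}$. If the orbit comes within distance less than
$\rho$ of $K$, it ends in $O_s$. Otherwise it ends in $f^{s-\eta}$, since it
cannot stay in $C\cap\{|f-s|\le\eta\}$. So for $s-\eta\le a'<b'\le s+\eta$ the
identity of $(f^{b'},f^{a'})$ is homotopic to a map into
$Q=f^{a'}\cup(O_s\cap f^{b'})$. Hence the map
\[
\HH^*(f^{b'},Q)\longrightarrow\HH^*(f^{b'},f^{a'})
\]
is zero. If $K$ is empty, this says that $\HH^*(f^{b'},f^{a'})=0$. In general
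$\xi$ lifts to $\HH^*(f^{b'},O_s\cap f^{b'})$. Multiplication by $\xi$ therefore
factors through the map above, and is zero.

By compactness we can cut $[a,b]$, independently of $k$, into finitely many such
intervals $[a',b']$, of which only $\ell$ belong to a critical value $s$. The
lemma follows from the exact sequences of triples. In case (Z) all the
deformations preserve the complement of $Z_k$.
\end{proof}

Put $\PP_\lambda(s)=(f_\lambda^{s+\eps},f_\lambda^{s-\eps})$ and
$\PP_\lambda=\PP_\lambda(0)$. In the chain
\[
\PP_\mu(-\eps/4)\subset\PP_\lambda\subset\PP_\mu(\eps/4)\subset\PP_\lambda(\eps/2)
\]
each composite of two inclusions induces an isomorphism for large $k$, by
Lemma~\ref{l:LS}. Hence so does each inclusion, and
\begin{equation}\label{e:cont}
\HH^*(\PP_\lambda)\cong\HH^*(\PP_\mu(\eps/4))\cong\HH^*(\PP_\mu)
\qquad(\lambda\in\Lambda_0,\ k\text{ large}).
\end{equation}
These isomorphisms commute with restriction to any pair contained in both
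$\PP_\lambda$ and $\PP_\mu$.

\begin{lemma}\label{l:thom}
Let $\lambda\in\Lambda_0$ and $\bar H_\lambda\le\frac12(Bz,z)+o(|z|^2)$, with
$q_B$ invariant in case {\rm(G)}. For small $b>0$ and large $k$ there is a class
$\zeta\in\HH^{d_k+i(B)+\nu(B)}(f^b,f^{-\eps})$ with the following property. If
$V\cap E_k^+(B)=\{0\}$ and ${\bf D}_r(V)\subset(f^b,f^{-\eps})$, then $\zeta$ and
the Thom class of $(E_k,E_k\setminus E_k^+(B))$ have the same restriction to
${\bf D}_r(V)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:phi}(d) there is $\rho\in(0,r)$, independent of $k$, such that
$f(v)\ge c\|v\|^2/4$ on $D=E_k^+(B)\cap\bar\B_\rho$. Let $b<c\rho^2/4$. Then
$f^b$ misses the boundary sphere of $D$, and $f^{-\eps}$ misses $D$. Excision
gives
\[
\HH^*(f^b,f^b\setminus D)\cong
\HH^*\big(f^b\cap\B_\rho,\ (f^b\cap\B_\rho)\setminus E_k^+(B)\big).
\]
Restrict the Thom class to the right side, and let $\zeta$ be the image in
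$\HH^*(f^b,f^{-\eps})$ of the corresponding class on the left. For $V$ as in the
statement, the class on the left and the Thom class both restrict to
$(V\cap\bar\B_r,(V\cap\bar\B_r)\setminus\{0\})$. They agree near $0$, and hence
they are equal by excision.
\end{proof}

\section{Proofs of Theorems \ref{th:A}, \ref{th:R} and \ref{th:P}}\label{s:R}

\subsection{Proofs of Theorems \ref{th:R} and \ref{th:P}}

Assume (P) and (P$^*_\mu$), and let $u_\mu$ be isolated. Write $E_k^-$, $E_k^0$,
$E_k^+$ and $c$ for the objects of Lemma~\ref{l:index} with $B=B_\mu$. By
Lemma~\ref{l:phi}(d) we may take $r$ and $\Lambda_0$ so small that
\begin{equation}\label{e:P}
\|B_\lambda-B_\mu\|_\infty\le\tfrac c2,\qquad
|\Phi_\lambda(v)-\tfrac12q_\mu(v)|\le\tfrac c4\|v\|^2
\qquad(\lambda\in\Lambda_0,\ v\in\bar\B_{4r}).
\end{equation}
Under (D$^*_\mu$) we also require
\begin{equation}\label{e:D}
\|\nabla\Phi_\lambda(v)-L_\mu v\|\le\tfrac c2\|v\|
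\qquad(\lambda\in\Lambda_0,\ v\in\bar\B_{4r}).
\end{equation}
In that case put $Z_k=E_k^-\oplus E_k^+$. For $v\in Z_k$ the vector $P_kL_\mu v$
lies in $Z_k$ and has norm at least $c\|v\|$. By \eqref{e:D}, the component of
$\nabla f(v)$ in $Z_k$ has norm at least $c\|v\|/2$, and the normal component has
norm at most $c\|v\|/2$. So (Z) holds, and we construct $U_k$ with this
structure. Moreover,
\begin{equation}\label{e:cone}
\text{the closed cone $\{\|L_\mu v\|\ge c\|v\|\}$ contains every $Z_k$ and misses
$K_\lambda\setminus\{0\}$.}
\end{equation}

Take $\eps<cr^2/8$. By \eqref{e:P} the pair ${\bf D}={\bf D}_r(E_k^-)$ lies in
every $\PP_\lambda$. Let $m=\dim E_k^-$. Call $k$ \emph{essential} if the
restriction $\HH^m(\PP_\mu)\to\HH^m({\bf D})\cong\Z_2$ is onto. By
\eqref{e:cont}, for large $k$ we may replace $\PP_\mu$ here by $\PP_\lambda$.

\begin{proposition}\label{p:main}
Let $\lambda\in\Lambda_0$.
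\begin{enumerate}
\item[\rm(a)] If $i_\lambda=i_\mu$, $\nu_\lambda=0$ and $\Phi_\lambda$ has no
positive critical value, then all large $k$ are essential.
\item[\rm(b)] If $i_\lambda>i_\mu$ and all large $k$ are essential, then
$\Phi_\lambda$ has a negative critical value.
\item[\rm(c)] If in {\rm(b)} also {\rm(D$^*_\mu$)} holds and
$i_\lambda=i_\mu+\nu_\mu$, then $K_\lambda$ has at least two points with negative
values. If it has only finitely many and $\nu_\mu>1$, there are two negative
critical values.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $b$ and $\zeta\in\HH^m(f^b,f^{-\eps})$ from Lemma~\ref{l:thom} with
$B=B_\lambda$. The form $q_\lambda$ is negative definite on $E_k^-$, so $E_k^-$
is a complement of $E_k^+(B_\lambda)$. Hence $\zeta$ restricts to the generator
of $\HH^m({\bf D})$. Since $\HH^*(f^\eps,f^b)=0$ by Lemma~\ref{l:LS}, the class
$\zeta$ extends to $\PP_\lambda$.

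(b) Choose a subspace $V_k\subset E_k^-(B_\lambda)$ of dimension
$i_\lambda-i_\mu$ that is $q_\lambda$-orthogonal to $E_k^-$. There is $c_1>0$,
independent of $k$, such that
\begin{equation}\label{e:neg}
q_\lambda(w+y)\le-c_1(\|w\|^2+\|y\|^2)\qquad(w\in V_k,\ y\in E_k^-).
\end{equation}
By (P$_\lambda$) and Lemma~\ref{l:phi}(d) there is $\sigma\in(0,r)$, independent
of $k$, such that $f(w+y)\le-c_1\|w\|^2/4$ for $\|w\|,\|y\|\le\sigma$. For
$\sigma\le\|y\|\le r$ we have $f(y)\le-c\sigma^2/4$ by \eqref{e:P}, and
$f(y)<-2\eps$ if $\|y\|=r$. Recall that $\Phi_\lambda$ is Lipschitz on
$\bar\B_{4r}$. So we can choose $\rho\in(0,\sigma)$ and $a_0\in(-\eps,0)$,
independent of $k$, such that for $\Sigma=V_k\cap\partial\B_\rho$ the formula
$j(w,y)=w+y$ defines a map of pairs
\[
j:\Sigma\times{\bf D}\longrightarrow(f^{a_0},f^{-\eps}),
\]
and $(w,y)\mapsto sw+y$, $0\le s\le1$, is a homotopy of maps into $\PP_\lambda$.

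Let $\zeta\in\HH^m(\PP_\lambda)$ restrict to the generator $\iota$ of
$\HH^m({\bf D})$. The homotopy shows that
\begin{equation}\label{e:j}
j^*\zeta=1\times\iota\ne0 .
\end{equation}
Hence $\HH^m(f^{a_0},f^{-\eps})\ne0$ for large $k$. By Lemma~\ref{l:LS} there is
a critical value in $(-\eps,a_0]$.

(c) We first show that $V_k\cap Z_k=\{0\}$. Let $w=y+z\in V_k$ with $y\in E_k^-$
and $z\in E_k^+$. Then \eqref{e:P} and \eqref{e:neg} give
$0\le q_\lambda(z)=q_\lambda(w-y)\le-c_1\|w\|^2$, so $w=0$. Thus the image of $j$
misses $Z_k$. Let $\pi:E_k\setminus Z_k\to S^{\nu_\mu-1}$ be the projection to
$E_k^0$ followed by normalization. Since $\dim V_k=\nu_\mu$, the map
$\pi|_\Sigma$ is a homeomorphism. Also $\pi(j(w,y))=\pi(w)$.

Suppose that (c) is false. If $\nu_\mu>1$, then $K_\lambda$ has finitely many
points with negative value, all on one level. If $\nu_\mu=1$, it has exactly one
such point. Choose $a\in[a_0,0)$ above this level. Let $O$ be a union of disjoint
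open balls around these points that miss the cone in \eqref{e:cone}. Let
\[
\xi=\pi^*\xi_0\in\HH^{\nu_\mu-1}(E_k\setminus Z_k),
\]
where $\xi_0$ is Poincar\'e dual to a point of $S^{\nu_\mu-1}$. If $\nu_\mu=1$,
then $\xi_0$ is the indicator function of a point of $S^0$, and we choose this
point outside $\pi(O\cap E_k)$. The components of $O\cap E_k$ are convex, so in
both cases $\xi$ vanishes on $O\cap E_k$. By Lemma~\ref{l:LS} with $\ell=1$, the
class $\xi$ annihilates $\HH^*(f^a\setminus Z_k,f^{-\eps}\setminus Z_k)$. But by
\eqref{e:j} the restriction of $\zeta$ to this pair satisfies
\[
j^*(\xi\smile\zeta)=(\pi|_\Sigma)^*\xi_0\times\iota\ne0,
\]
a contradiction.
\end{proof}

The substitution $t\mapsto\tau-t$, $H\mapsto-H$ gives a problem of the same kind,
with the two factors of ${\bf N}$ exchanged. Its functional is $-\Phi_\lambda$,
so the spaces $E_k^\pm(B)$ are exchanged, and $i_\lambda-i_\mu$ is replaced by
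$(i_\mu+\nu_\mu)-(i_\lambda+\nu_\lambda)$. We call it the \emph{reversed
problem}. It exchanges $\Lambda_-$ and $\Lambda_+$ and changes the sign of the
action.

\begin{proof}[\bf Proof of Theorem \ref{th:R}]
If all large $k$ are essential, Proposition~\ref{p:main}(c) gives
$(n_-,n_+)=(0,2)$. If all large $k$ are essential for the reversed problem, it
gives $(2,0)$. If neither holds, Proposition~\ref{p:main}(a), applied to both
problems, gives $(1,1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:P}]
If $u_\mu$ is not isolated, then $\mu$ is a bifurcation value. Let $u_\mu$ be
isolated. Passing to the reversed problem if necessary, we may assume
$0=m_1<m_2$. If all large $k$ are essential, Proposition~\ref{p:main}(b) gives
solutions on the side where $i_\lambda=i_\mu+m_2$. Otherwise
Proposition~\ref{p:main}(a) gives solutions on the other side.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

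If $\nu_\mu=0$, then $L_\mu$ is invertible. So (I) follows from
Lemma~\ref{l:phi}(b),(d).

For an isolated $u_\mu$ and $p\in\Z$, let $C^p(\mu)$ be the sequence
$(\dim\HH^{d_k+p}(\PP_\mu))_k$. We identify sequences that agree for large $k$.

\medskip\noindent{\bf Step 1.} \emph{$C^p(\mu)$ does not depend on the choices
in Section~\ref{s:U}. If $\mu$ is not a bifurcation value, then $C^p$ is constant
near $\mu$.}

Let $\lambda\in\Lambda_0$ satisfy $K_\lambda=\{0\}$. Let $r',Y_k',U_k',\eps'$ be
constructed with $\lambda$ in place of $\mu$, and with $8r'<r$. By
Lemma~\ref{l:LS} we may lower $\eps$ and $\eps'$ to a common value, again called
$\eps$, without changing the cohomology of the two pairs of sublevel sets of $f$.
For large $k$, the function $f$ has no critical point in $\{r'\le\|v\|\le r\}$.
So there is a smooth field $X$, equal to $Y_k'$ on $\B_{3r'}$ and to $Y_k$
outside $\bar\B_r$, with $Xf\ge0$ everywhere and $Xf>0$ on
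$\{r'\le\|v\|\le3r,\ |f|\le\eps\}$.

The flow of $-X$ preserves $U_k$ and $U_k'$, and it carries
$f^\eps\setminus U_k'$ into $f^{-\eps}$ in bounded time. Hence
$\HH^*(f^\eps,f^{-\eps}\cup(f^\eps\cap U_k'))=0$, and excision gives
\[
\HH^*(f^\eps,f^{-\eps})\cong\HH^*(f^\eps\cap U_k',f^{-\eps}\cap U_k').
\]
For $\lambda=\mu$ this proves the first claim, because any two choices can be
compared with a third one of smaller radius. Together with \eqref{e:cont} it
proves the second claim.

\medskip
Now let $\lambda^\pm$ be a separated pair with $u_{\lambda^\pm}$ isolated.

\medskip\noindent{\bf Step 2.} \emph{$C^p(\lambda^+)\ne0$ for $p=i_{\lambda^+}$.}

This is Proposition~\ref{p:main}(a) for the parameter space $\{\lambda^+\}$.

\medskip\noindent{\bf Step 3.} \emph{$C^p(\lambda^-)=0$ for $p\notin I_{\lambda^-}$.}

Choose a compactly supported Hamiltonian $\hat H$ with continuous
$\nabla_z^2\hat H$ as follows. Near $z=0$ it equals $\frac12(B_{\lambda^-}z,z)$
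if $\lambda^-$ satisfies the first option in the definition of a separated pair,
and $\bar H_{\lambda^-}$ if it satisfies the second. The segment from
$\bar H_{\lambda^-}$ to $\hat H$ has no bifurcation value. In the first case this
follows from (I), and in the second from the isolation of $u_{\lambda^-}$. By
Step 1 we may assume $\bar H_{\lambda^-}=\hat H$.

Use Section~\ref{s:U} with $\mu=\lambda^-$. By Lemma~\ref{l:phi}(d) we may choose
$r$ so that on $\bar\B_{4r}$ the Hessian of $f$ is negative definite on
$E_k^-(B_\mu)$ and positive definite on $E_k^+(B_\mu)$. For large $k$ the
critical points of $f$ in $\bar\B_{4r}$ lie in $\B_{r/4}\cap\{|f|<\eps/2\}$. A
$C^2$-small perturbation supported in this set makes them nondegenerate and does
not change $f^{\pm\eps}$. Their Morse indices then lie in $d_k+I_\mu$. A
gradient-like field equal to $Y_k$ outside $\bar\B_r$ preserves $U_k$, so by
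\eqref{e:Y} the Morse inequalities hold for $(f^\eps,f^{-\eps})$. They prove the
claim.

\medskip
By Steps 2 and 3, the $C^p$ cannot all agree at the two points of a separated
pair. By Step 1 they are constant near a point that is not a bifurcation value,
and constant on $\Lambda$ if $\Lambda$ is connected and has no bifurcation value.
This proves (II) and (III).\qed

\section{Proofs of Theorems \ref{th:FR} and \ref{th:S1}}\label{s:FR}

\noindent{\bf Step 1} (\emph{The group}).
For Theorem~\ref{th:FR} let $G=\Z_2$ act by $v\mapsto-v$. The fixed subspace is
$E^G=\{0\}$.

For Theorem~\ref{th:S1} let $\Gamma$ be the closure of $\{M^j:j\in\Z\}$. It is a
compact abelian group of orthogonal symplectic matrices, and it preserves every
$\bar H_\lambda$. Its elements of finite order are dense. So $M=M_0e^{\tau X}$,
where $M_0\in\Gamma$ has finite order, $X$ lies in the Lie algebra of $\Gamma$,
and $\|X\|<|\theta_j|$ whenever $\theta_j\ne0$. Extend $v\in E$ to $\R$ by
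$v(t+\tau)=Mv(t)$, and put
\[
(s*v)(t)=e^{-sX}v(t+s).
\]
Since $\tau*v=M_0v$, this is an orthogonal action of a circle $G$. It commutes
with $A$ and preserves $\Phi_\lambda$ and $q_\lambda$. A fixed eigenfunction of
$A$ satisfies $\dot v=Xv$, so its eigenvalue has modulus at most $\|X\|$ and is
zero. Hence $E^G={\rm Ker}A$, the space of constants in ${\rm Ker}(M-I)$.

Suppose that a $G$-invariant set of nonconstant solutions consists of finitely
many orbits of the time translations. Then each of these is a single $G$-orbit.
Indeed, $G$ commutes with the translations and is divisible, so it acts trivially
on this finite set of orbits. Thus every point of $Gv$ is a translate of $v$. The
translations preserving $Gv$ then form an uncountable closed subgroup of $\R$,
which must be $\R$. It is therefore enough to count $G$-orbits.

\medskip\noindent{\bf Step 2} (\emph{The number $\kappa$}).
We use Section~\ref{s:U} with the structure (G). The cohomology of a point is a
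polynomial ring on a class $\omega$ of degree $g$, where $g=1$ for $\Z_2$ and
$g=2$ for $S^1$.

In the even case put $N=\{0\}$. In the autonomous case the matrices $B_\lambda$
commute with $M$, so $q_\mu$ is nondegenerate on $E^G$. Let $N\subset E^G$ be its
negative space. By (P$^*_\mu$) and the hypothesis on constant solutions, we can
choose $r$, $\eps$, $\Lambda_0$ and $c_0>\eps/r^2$ so that for
$\lambda\in\Lambda_0$:
\begin{itemize}
\item $\Phi_\lambda(v)\le-c_0\|v\|^2$ on $N\cap\bar\B_r$;
\item $q_\lambda|_{E^G}$ is nondegenerate, and $N$ is a maximal negative subspace for it;
\item $K_\lambda\cap E^G=\{0\}$.
\end{itemize}
In both cases ${\bf D}_r(N)$ lies in every $\PP_\lambda$, and its cohomology is
the free module over the polynomial ring generated by the Thom class. Let
$d_k+\kappa_k$ be the least degree in which
$\HH^*(\PP_\mu)\to\HH^*({\bf D}_r(N))$ is nonzero, with $\kappa_k=\infty$ if
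there is none. By \eqref{e:cont}, for large $k$ we may replace $\PP_\mu$ by
$\PP_\lambda$. Let $\kappa\in\Z\cup\{\pm\infty\}$ be the limit of a subsequence
of $(\kappa_k)$.

Any finite family of $G$-orbits outside $E^G$ has an invariant neighborhood $O$
on which $\omega$ vanishes. For $\Z_2$, take disjoint small balls. For $S^1$,
take disjoint neighborhoods of the orbits, on each of which the projection to
some nontrivial irreducible subrepresentation has no zero. Each of them maps
equivariantly to a circle with finite isotropy, whose rational Borel cohomology
vanishes in positive degrees. So Lemma~\ref{l:LS} applies with $\xi=\omega$.

Fix $\lambda\in\Lambda_0$. In the autonomous case take $B=B_\lambda$ below.

\medskip\noindent{\bf Step 3} (\emph{Negative action}).
Let $\bar H_\lambda\ge\frac12(Bz,z)+o(|z|^2)$. Suppose that $K_\lambda$ has
finitely many orbits with negative values, lying on $\ell$ levels. We claim that
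\begin{equation}\label{e:low}
g\ell\ge i(B)-\kappa_k\qquad\text{for large }k .
\end{equation}
The invariant space $V=N\oplus\big(E_k^-(B)\cap(E^G)^\perp\big)$ has dimension
$d_k+i(B)$, and $q_B$ is negative definite on it, uniformly in $k$. By
Lemma~\ref{l:phi}(d) there are $\rho\in(0,r)$ and $a\in(-\eps,0)$, independent of
$k$, such that $a$ exceeds all negative critical values and
\[
{\bf D}_\rho(V)\subset(f^\eps,f^a),\qquad N\cap(\bar\B_r\setminus\B_\rho)\subset f^a .
\]
We may assume $\kappa_k<\infty$. Let $\zeta\in\HH^{d_k+\kappa_k}(\PP_\lambda)$ be
nonzero on ${\bf D}_r(N)$. By Lemma~\ref{l:LS} the class $\omega^\ell\zeta$
vanishes on $(f^a,f^{-\eps})$, so it lifts to a class
$\zeta'\in\HH^*(f^\eps,f^a)$. Both ${\bf D}_r(N)$ and ${\bf D}_\rho(N)$ include
into $(N\cap\bar\B_r,N\cap(\bar\B_r\setminus\B_\rho))$ by equivariant homotopy
equivalences. Hence $\zeta'$ is nonzero on ${\bf D}_\rho(N)$, and therefore on
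${\bf D}_\rho(V)$. By the Thom isomorphism its degree $d_k+\kappa_k+g\ell$ is at
least $\dim V$. This is \eqref{e:low}.

\medskip\noindent{\bf Step 4} (\emph{Positive action}).
Let $\bar H_\lambda\le\frac12(Bz,z)+o(|z|^2)$. Suppose that $K_\lambda$ has
finitely many orbits with positive values, lying on $\ell$ levels. Take $b$ below
these levels and $\zeta$ from Lemma~\ref{l:thom}. The space $N$ projects
isomorphically onto the fixed part of the representation $E_k/E_k^+(B)$. So the
restriction of $\zeta$ to ${\bf D}_r(N)$ is the Thom class of $N$ times the Euler
class of a representation without nonzero fixed vectors. This Euler class is a
nonzero multiple of a power of $\omega$.

By Lemma~\ref{l:LS}, $\omega^\ell$ annihilates the image of $\zeta$ in
$\HH^*(f^\eps,f^b)$ under the connecting map. Hence $\omega^\ell\zeta$ extends to
$\PP_\lambda$, and it is nonzero on ${\bf D}_r(N)$. Thus
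\begin{equation}\label{e:up}
g\ell\ge\kappa_k-i(B)-\nu(B)\qquad\text{for large }k .
\end{equation}

Pass to the limit along the subsequence in \eqref{e:low} and \eqref{e:up}. The
number of orbits is either infinite or at least $\ell$, so we obtain the bounds
in both theorems. Under (P), these bounds at $\lambda=\mu$ give
$\kappa\in I_\mu$, because $K_\mu=\{0\}$.\qed

\section{Proof of Theorem \ref{th:ex}}\label{s:ex}

Let $F_\lambda:\R^n\to\R$ and $\nabla F_\lambda$ be jointly continuous and vanish
at $0$. Choose smooth functions $\chi_1,\chi_2\ge0$ of integral $1$, supported in
$(0,\tau/2)$ and $(\tau/2,\tau)$ respectively. For $z=(w,p)$ put
\[
H(\lambda,t,w,p)=\tfrac12\chi_2(t)|p|^2-\chi_1(t)F_\lambda(w).
\]
During the first half period $w$ is constant and $p$ changes by
$-\nabla F_\lambda(w)$. During the second, $p$ is constant and $w$ changes by
$-p$. So the $\tau$-periodic solutions are exactly the constants $(w,0)$ with
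$\nabla F_\lambda(w)=0$.

Expansions of $F_\lambda$ with quadratic part $\frac12(Qw,w)$ give the
corresponding conditions for $H$, with $B^Q={\rm diag}(-\chi_1Q,\chi_2I)$. We have
$\nu(B^Q)=\dim{\rm Ker}Q$. By the last assertion of Lemma~\ref{l:index},
$i(B^{sI})$ is independent of $s>0$, and for large $s$ the difference
$i(B^Q)-i(B^{sI})$ is the number of negative eigenvalues of $Q$. It therefore
suffices to construct functions $F_\lambda$ with the required Morse indices and
critical points.

\begin{proof}[\bf Proof of (a)]
Let $n=2$, $w=(x,y)$ and $|\lambda|<e^{-2}$. For $\lambda\le0$ put
$F_\lambda=x^4-2\lambda x^2-y^2$. Its only critical point is $0$.

Choose a smooth odd function $\alpha$ with $0\le\alpha'\le1$, $\alpha(s)=s$ on
$[-1,1]$, and $\alpha'(s)=0$ for $|s|\ge2$. Choose a smooth function $\beta$ with
$\beta(0)=0$, $0<\beta(s)\le\min(1,2|s|)$ for $s\ne0$, and $\beta(s)=1$ for
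$|s|\ge1$. For $\lambda>0$ put $K=\log(1/\lambda)>2$, $h=\lambda/K$, $s=1+y/h$,
and
\[
F_\lambda=x^4-2\lambda^2\alpha(s)\,\alpha(x^2/\lambda)+b(y),\qquad
b(0)=0,\quad b'(y)=-2y\beta(Ks).
\]
The Hessian at $0$ is ${\rm diag}(-4\lambda,-2)$ for all $\lambda$. So $\nu_0=1$
and the crossing has type $(0,1)$. For $\lambda>0$,
\[
\partial_xF_\lambda=4x\big(x^2-\lambda\alpha(s)\alpha'(x^2/\lambda)\big),\qquad
\partial_yF_\lambda=-2hK^2\alpha'(s)\alpha(x^2/\lambda)-2y\beta(Ks).
\]
The critical points with $x=0$ are $(0,0)$ and $(0,-h)$. Suppose that $x\ne0$ and
$\partial_xF_\lambda=0$. Then $s>0$. If $s>1$, then $y>0$ and
$\partial_yF_\lambda<0$. If $0<s\le1$, then $x^2\le\lambda$, so $x^2=\lambda s$,
and
\[
\partial_yF_\lambda\le-2hK^2s+4hKs<0 .
\]
Hence $(0,-h)$ is the only nonzero critical point.

The function $b'(y)+2y$ is $O(h)$ and is supported in $|y+h|\le h/K$. So
$b(y)+y^2$ vanishes for $y\ge-h/2$ and is $O(h^2/K)$ everywhere. Thus
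\[
|F_\lambda+y^2|\le x^4+4\lambda x^2+Cy^2/K,
\]
which gives (P$^*_0$). Finally, as $\lambda\downarrow0$, the first derivatives of
$F_\lambda-F_0$ are $O(\lambda K)$ and the second derivatives are $O(K^2)$. The
$\gamma$-H\"older seminorm of $\nabla(F_\lambda-F_0)$ is therefore
$O((\lambda K)^{1-\gamma}K^{2\gamma})$, which tends to $0$.
\end{proof}

In the next two proofs $\mathcal R$ is the set of smooth functions on $S^{n-1}$
for which $0$ is a regular value. A product of two such functions with disjoint
zero sets lies in $\mathcal R$.

\begin{proof}[\bf Proof of (b)]
Let $n=\nu_0$. Let $Q_-$ and $Q_+$ be diagonal quadratic forms with coefficients
$\pm1$ and Morse indices $m_1$ and $m_2$. We first construct a smooth path
$(g_s)_{s\in\R}$ in $\mathcal R$ with $|g_s|\le1$ such that $g_s\to Q_\pm$
uniformly on the sphere as $s\to\pm\infty$.

If $m_1=m_2$, take $g_s=Q_-=Q_+$. Otherwise $0<m_1<m_2<n$. Both forms are then
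indefinite, and we may assume $Q_\pm(e)=1$ for the last basis vector $e$. Let
$\varphi_s$ be the gradient flow of $\theta\mapsto(\theta,e)$ on the sphere. For
large $T$ the zero set of $Q_+\circ\varphi_T$ is close to $-e$, so it misses that
of $Q_-$. Put
\[
g_s=(Q_-\circ\varphi_{-s})\,(Q_+\circ\varphi_{T-s}),\qquad 0\le s\le T .
\]
For $s\le0$ choose a smooth path of rotations $R_s$ with $R_0=I$, such that
$R_s(-e)$ stays in $\{Q_->0\}$ and tends to a zero $\theta_0$ of $Q_-$ as
$s\to-\infty$. Put
\[
g_s=Q_-\cdot(Q_+\circ\varphi_{T(s)}\circ R_s^{-1}),\qquad s\le0 .
\]
Here $T(s)$ is smooth, $T(0)=T$, $T(s)\to\infty$, and $T(s)$ is so large that the
two factors have disjoint zero sets. The second factor is bounded and tends to
$1$ uniformly outside each neighborhood of $\theta_0$. Since $Q_-(\theta_0)=0$,
we get $g_s\to Q_-$ uniformly. For $s\ge T$ do the same with the two factors
exchanged, moving the point $e$ inside $\{Q_+>0\}$. A reparametrization makes the
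path smooth.

Choose a smooth increasing function $\Theta\ge1$ such that, for $|s|\le\ell$, the
number $\Theta(\ell)$ bounds $|\partial_sg_s|$ and $|\nabla g_s|$, and also bounds
$1/|g_s|$ at the critical points of $g_s$. For $0<\rho<1$ define $\ell=\ell(\rho)$
by
\[
\log(1/\rho)=\int_0^\ell\Theta(\sigma+1)^2\,d\sigma .
\]
Then $|\rho\ell'(\rho)|\le\Theta(\ell)^{-2}$. As $\rho\to0$ we have
$\ell\to\infty$, and $\Theta(\ell)^2\le\log(1/\rho)$ once $\ell\ge1$. For
$|\lambda|\le1$ and $\theta\in S^{n-1}$ put
\[
F_\lambda(\rho\theta)=\rho^2(|\lambda|+\rho)\,g_{\lambda\ell(\rho)}(\theta),
\qquad F_\lambda(0)=0 .
\]
Its gradient is $O(\rho\,\Theta(\ell))$, so it extends continuously by $0$ at the
origin. We have $|F_\lambda|\le(|\lambda|+\rho)\rho^2$, and
$F_\lambda=|\lambda|Q_\pm+o(\rho^2)$ for $\pm\lambda>0$. This gives (P),
(P$^*_0$) and the prescribed type.

Suppose that $\rho\theta\ne0$ is a critical point, and let $s=\lambda\ell(\rho)$.
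Then $\theta$ is a critical point of $g_s$, and
\[
\Big(2+\frac{\rho}{|\lambda|+\rho}\Big)g_s(\theta)
+\lambda\rho\ell'(\rho)\,\partial_sg_s(\theta)=0 .
\]
The first term has modulus at least $2/\Theta(\ell)$ and the second at most
$1/\Theta(\ell)$, a contradiction. So $0$ is the only critical point in the open
unit ball. Multiplying by a cut-off function completes the construction.
\end{proof}

\begin{proof}[\bf Proof of (c)]
Let $n=3$ and $w=(x,y)\in\R\times\R^2$. Choose $\psi\in C_c^\infty(0,\infty)$
such that $1+s-\psi(s)$ has exactly two positive zeros, both simple. Put
\[
F_0=x^4+|y|^2-x^4\psi(|y|^2/x^4)\quad(x>0),\qquad F_0=x^4+|y|^2\quad(x\le0).
\]
Then $\nabla F_0=(0,2y)+O(x^2)$. So (D$_0$) holds, with Morse index $0$ and
nullity $1$.

For $g\in\mathcal R$ and $\frac12\le\sigma\le1$ define $F^{\sigma,g}$ by
\[
F^{\sigma,g}(s^\sigma x,sy)=s^2g(x,y)\qquad((x,y)\in S^2,\ s\ge0).
\]
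This function is $C^1$ and depends continuously on $(\sigma,g)$ in
$C^1_{\rm loc}$. It has no nonzero critical point, since such a point would
require $g=0$ and $dg=0$. We have $F_0=F^{1/2,g_0}$, where $g_0=F_0|_{S^2}$ lies
in $\mathcal R$ and is negative exactly between two circles of latitude. The
function $g_1=x^2-|y|^2$ has the same properties. Move the circles of $g_0$ to
those of $g_1$ by an isotopy, and then interpolate linearly. This joins $g_0$ to
$g_1$ in $\mathcal R$. Raising $\sigma$ to $1$ as well, we obtain a path without
bifurcation from $F_0$ to $F_1=x^2-|y|^2$. The last function is nondegenerate and
has Morse index $2\notin[0,1]$.
\end{proof}

\appendix
\section{Maslov-type index and Galerkin approximation}\label{s:app}

\begin{proof}[\bf Proof of Lemma \ref{l:index}]
The operators $L_B^k=S+P_k(L_B-S)P_k$ converge to $L_B$ in norm. They equal
$P_kL_B$ on $E_k$ and $S$ on $E_k^\perp$. Choose $c\in(0,1)$ such that the
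spectrum of $L_B$ meets $[-c,c]$ at most in $0$. Let $E_k^-(B)$, $E_k^0(B)$ and
$E_k^+(B)$ be the spectral subspaces of $L_B^k|_{E_k}$ for $(-\infty,-c)$,
$[-c,c]$ and $(c,\infty)$. For large $k$ we have
$\dim E_k^0(B)=\dim{\rm Ker}L_B=\nu(B)$, and the eigenvalues on $E_k^0(B)$ tend
to $0$.

For large $k<k'$, no convex combination of $L_B^k$ and $L_B^{k'}$ has the
eigenvalue $-c$. Counting the eigenvalues below $-c$ on $E_{k'}$ shows that
$\dim E_k^-(B)-d_k$ is eventually constant. This constant does not depend on $c$,
and we call it $i(B)$.

It remains to verify \eqref{e:cross} under the hypothesis stated in the lemma.
Put $B^s=(1-s)B+sB'$, fix $s_0\in[0,1]$, and choose $c$ for $B^{s_0}$. For $s$
near $s_0$ and large $k$, the same counting argument shows that $L^k_{B^s}$ has
$d_k+i(B^{s_0})$ eigenvalues below $-c$ on $E_k$. So $i(B^s)-i(B^{s_0})$ is the
number of eigenvalues of $L_{B^s}$ in $(-c,0)$. The derivative of $q_{B^s}$ in
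$s$ is negative definite on ${\rm Ker}L_{B^{s_0}}$. By first order perturbation
theory, the $\nu(B^{s_0})$ eigenvalues of $L_{B^s}$ in $(-c,c)$ are positive for
$s<s_0$ and negative for $s>s_0$. Hence there are finitely many $s$ with
$\nu(B^s)>0$, and summing the jumps gives \eqref{e:cross}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ba} T. Bartsch, \emph{Topological Methods for Variational Problems with
Symmetries}, Lecture Notes in Math. 1560, Springer, 1993.
\bibitem{BC} T. Bartsch and M. Clapp, Bifurcation theory for symmetric potential
operators and the equivariant cup-length, \emph{Math. Z.} 204 (1990).
\bibitem{CW} K.-C. Chang and Z.-Q. Wang, Notes on the bifurcation theorem,
\emph{J. Fixed Point Theory Appl.} 1 (2007).
\bibitem{Do} Y. Dong, $P$-index theory for linear Hamiltonian systems and multiple
solutions for nonlinear Hamiltonian systems, \emph{Nonlinearity} 19 (2006).
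\bibitem{FR1} E. R. Fadell and P. H. Rabinowitz, Bifurcation for odd potential
operators and an alternative topological index, \emph{J. Funct. Anal.} 26 (1977).
\bibitem{FR2} E. R. Fadell and P. H. Rabinowitz, Generalized cohomological index
theories for Lie group actions with an application to bifurcation questions for
Hamiltonian systems, \emph{Invent. Math.} 45 (1978).
\bibitem{FQ} G. Fei and Q. Qiu, Periodic solutions of asymptotically linear
Hamiltonian systems, \emph{Chinese Ann. Math. Ser. B} 18 (1997).
\bibitem{FPR} P. M. Fitzpatrick, J. Pejsachowicz and L. Recht, Spectral flow and
bifurcation of critical points of strongly indefinite functionals II,
\emph{J. Differential Equations} 163 (2000).
\bibitem{FZ} A. Floer and E. Zehnder, The equivariant Conley index and bifurcations
of periodic solutions of Hamiltonian systems, \emph{Ergodic Theory Dynam. Systems}
8$^*$ (1988).
\bibitem{GM} D. Gromoll and W. Meyer, On differentiable functions with isolated
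critical points, \emph{Topology} 8 (1969).
\bibitem{IS} A. Ioffe and E. Schwartzman, An extension of the Rabinowitz bifurcation
theorem to Lipschitz potential operators in Hilbert spaces, \emph{Proc. Amer. Math.
Soc.} 125 (1997).
\bibitem{KS} W. Kryszewski and A. Szulkin, An infinite dimensional Morse theory with
applications, \emph{Trans. Amer. Math. Soc.} 349 (1997).
\bibitem{Li} J. Q. Liu, Bifurcation for potential operators, \emph{Nonlinear Anal.}
15 (1990).
\bibitem{Lu} G. Lu, Bifurcations for Hamiltonian systems, arXiv:2112.10726.
\bibitem{Lu2} G. Lu, Parameterized splitting theorems and bifurcations for potential
operators, arXiv:1712.03479.
\bibitem{Lu3} G. Lu, Bifurcations of periodic and antiperiodic orbits near an
equilibrium in autonomous differential delay systems with one or two delays,
arXiv:2607.14533.
\bibitem{MT} J. B. McLeod and R. E. L. Turner, Bifurcation for non-differentiable
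operators with an application to elasticity, \emph{Arch. Rational Mech. Anal.} 63
(1976).
\bibitem{OU} R. Ortega and A. J. Ure\~na, $C^1$ perturbations of a continuum of
critical points, arXiv:2509.10457.
\bibitem{PW} J. Pejsachowicz and N. Waterstraat, Bifurcation of critical points for
continuous families of $C^2$ functionals of Fredholm type, arXiv:1307.1043.
\bibitem{Ra} P. H. Rabinowitz, A bifurcation theorem for potential operators,
\emph{J. Funct. Anal.} 25 (1977).
\bibitem{Sz} A. Szulkin, Bifurcation for strongly indefinite functionals and a
Liapunov type theorem for Hamiltonian systems, \emph{Differential Integral
Equations} 7 (1994).
\bibitem{Ta} F. Takens, The minimal number of critical points of a function on a
compact manifold and the Lusternik--Schnirelman category, \emph{Invent. Math.} 6
(1968).
\end{thebibliography}
\end{document}
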